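\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{varthmA}{Theorem \ref{main}}
\newtheorem*{varthmB}{Theorem \ref{general}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Higher-order Alexander invariants and level curves of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Leidy and Maxim which bounds the higher-order degrees $\delta_n(C)$ of a plane curve $C$ in general position at infinity. We compare the complement of $C=\{f=0\}$ with a single smooth level curve of $f$. The proof uses no Lefschetz theorem, no auxiliary $3$-manifold and no Mayer--Vietoris sequence. It also shows that the higher-order degrees of every connected affine plane curve are finite, whatever its singularities at infinity.
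\end{abstract}

\maketitle

\section{Introduction}

Since the work of Zariski, singular plane curves have been studied through the fundamental groups of their complements, often with tools borrowed from knot theory. Libgober \cite{Li} developed the Alexander polynomial in this setting. Cochran \cite{C} and Harvey \cite{H} later attached non-commutative Alexander invariants to solvable covers of knot complements and $3$-manifolds, and Leidy and Maxim \cite{LM} carried these over to curves. They obtained a sequence of \emph{higher-order degrees} $\delta_n(C)$, and their main theorem (\cite{LM}, Thm.~4.1) is an explicit upper bound for them. The purpose of this note is to give a simpler proof of that theorem.

Let $C=\{f=0\}\subset\C^2$ be a reduced curve of degree $d$ with $s$ irreducible components, and let $G=\pi_1(\C^2-C)$. Denote the singular points of $C$ by $c_1,\dots,c_l$. Let $\mu(C,c_k)$ be the Milnor number and $n_k$ the number of branches at $c_k$. Let $g$ be the genus of the normalization of the projective closure $\bar C$, summed over its components. We say that $C$ is \emph{in general position at infinity} if $\bar C$ is transverse to the line at infinity. The last inequality below is the theorem of Leidy and Maxim.

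\begin{varthmA}
If $C$ is in general position at infinity, then for all $n\geq0$,
$$\delta_n(C)\leq (d-1)^2\leq \sum_{k=1}^l\bigl(\mu(C,c_k)+2n_k\bigr)+2g+d-l.$$
\end{varthmA}

The earlier proofs use a Lefschetz theorem to replace the complement by a $3$-manifold. In \cite{LM} this is the boundary of a regular neighborhood of $C$, which is cut into link exteriors and circle bundles and studied by a Mayer--Vietoris sequence. Friedl, Leidy and Maxim \cite{FLM} shortened the calculation, and improved the bound, by gluing fibrations of these pieces into one fibration over the circle. A separate estimate in terms of $d$ (\cite{LM}, Cor.~4.8) comes from the Lefschetz theorem, the identification of the link at infinity with a Hopf link, and the Milnor fibration of that link. The identity (\ref{identity}) below shows that this estimate also implies the main theorem of \cite{LM}.

We omit the passage to a $3$-manifold altogether. The degree $\delta_n(C)$ is at most the number of generators of the kernel of the linking number homomorphism $G\to\Z$. This kernel is generated by the loops on a smooth level curve $F=\{f=b\}$, and $\pi_1(F)$ is free of rank $(d-1)^2$. The singular points enter only at the end, through the classical formula for $\chi(\bar C)$.

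The statement about the kernel is not new. Its finite generation is due to Kulikov \cite{K}. The form we need appears in Dimca--N\'emethi (\cite{DN}, \S2) and is an instance of a lemma of Nori (\cite{No}, Lemma~1.5). We prove it in full, by Nori's argument, which takes only a few lines here. Our contribution is to use $F$ for the higher-order degrees, in the role that a Seifert surface plays in Cochran's genus bound for knots \cite{C}.

This approach hardly depends on the behavior of $C$ at infinity, and it gives the following extension.

\begin{varthmB}
Suppose that the generic fiber $F$ of $f$ is connected, as is the case whenever $C$ is connected. Then $\delta_n(C)\leq\beta_1(F)\leq(d-1)^2$ for all $n\geq 0$. If moreover $C$ is reducible, then $\delta_n(C)\leq\beta_1(F)-1\leq d(d-2)$.
\end{varthmB}

Elduque and Maxim \cite{EM} obtained the bound $d(d-2)$ for essential line arrangements and for certain curves with simple tangencies at infinity. Transversal unions of curves were treated by Cogolludo-Agust\'{\i}n and Elduque \cite{CE}.

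\section{Rational derived series; higher-order degrees}

In this section we recall the definitions from \cite{LM} and prove the one algebraic estimate that we need.

Let $f\in\C[x,y]$ be square-free of degree $d\geq1$, and put $C=\{f=0\}$, $\U=\C^2-C$ and $G=\pi_1(\U)$. The group $H_1(\U)\cong\Z^s$ has a basis of meridians (\cite{Di}, (4.1.3), (4.1.4)). The linking number epimorphism $\psi:G\to\Z$ sends each meridian to $1$. Since $f$ is square-free, $\psi$ is the homomorphism induced by $f:\U\to\C^*$.

The rational derived series starts with $G_r^{(0)}=G$, and $G_r^{(n+1)}$ consists of the elements of $G_r^{(n)}$ that have finite order in its abelianization. Put $\Gamma_n=G/G_r^{(n+1)}$. Then $\psi$ factors through $\Gamma_n$, and we write $\bar\Gamma_n$ for the kernel of $\Gamma_n\to\Z$.

The ring $\Z\bar\Gamma_n$ is an Ore domain, with skew field of fractions $\K_n$. Inverting its non-zero elements in $\Z\Gamma_n$ gives a ring $R_n$, flat over $\Z\Gamma_n$ (\cite{H}, \S\S3--4). If $t\in\Gamma_n$ has linking number $1$, then
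\begin{equation}\label{rings}
\Z\Gamma_n=\bigoplus_{i\in\Z}t^i\,\Z\bar\Gamma_n,\qquad R_n=\bigoplus_{i\in\Z}t^i\,\K_n.
\end{equation}

\begin{defn}
The $n$-th Alexander module and the $n$-th degree of $C$ are
$$\mathcal{A}_n^{\Z}(C)=H_1(\U;\Z\Gamma_n),\qquad \delta_n(C)=\dim_{\K_n}H_1(\U;R_n).$$
\end{defn}

\begin{lem}\label{gen}
If $\ker\psi$ is generated by $m$ elements, then $\delta_n(C)\leq m$. If in addition $\bar\Gamma_n\neq1$, for instance if $C$ is reducible, then $\delta_n(C)\leq m-1$.
\end{lem}

\begin{proof}
Let $\U_n$ be the $\Gamma_n$-cover of $\U$. By (\ref{rings}) we have $R_n=\Z\Gamma_n\otimes_{\Z\bar\Gamma_n}\K_n$, so
$$C_*(\U_n)\otimes_{\Z\Gamma_n}R_n=C_*(\U_n)\otimes_{\Z\bar\Gamma_n}\K_n.$$
The right side computes the homology, with local coefficients $\K_n$, of the infinite cyclic cover $\U_n/\bar\Gamma_n$, whose fundamental group is $\ker\psi$. First homology depends only on the fundamental group and the coefficients. We may therefore compute it on a presentation complex of $\ker\psi$ with one vertex and $m$ edges. Thus $H_1(\U;R_n)$ is a quotient of the kernel of a $\K_n$-linear map $\partial_1:\K_n^m\to\K_n$, and $\delta_n(C)\leq m$.

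If $\bar\Gamma_n\neq1$, some generator has non-trivial image in $\bar\Gamma_n$. Then $\partial_1\neq0$, and its kernel has dimension $m-1$. For reducible $C$ this applies because $\bar\Gamma_n$ maps onto $\bar\Gamma_0\cong\Z^{s-1}$.
\end{proof}

\section{Level curves of the defining polynomial}

Throughout this section $C$ is in general position at infinity. Equivalently, the top-degree form $f_d$ of $f$ has $d$ simple zeros on the line at infinity $H$. Let $\Sigma\subset\C$ be the finite set consisting of $0$ and the critical values of $f$. Put
$$B=\C-\Sigma,\qquad \V=f^{-1}(B)\subset\U,\qquad F=f^{-1}(b)\ \text{ for a fixed } b\in B.$$
The fundamental groups of $F$, $\V$ and $\U$ are based at a point of $F$.

\subsection{The fibration}
We use Ehresmann's theorem for pairs (\cite{La}, \S3). It says that if $X\to B$ is a proper submersion whose restriction to a closed submanifold $Y$ is also a submersion, then the pair $(X,Y)$ is locally trivial over $B$.

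\begin{prop}\label{fib}
The map $f:\V\to B$ is a locally trivial fibration. Its fiber $F$ is connected, and $\pi_1(F)$ is free of rank $(d-1)^2$.
\end{prop}

\begin{proof}
Let $f^h(x,y,z)$ be the homogenization of $f$. For $c\in B$, the equation $f^h-cz^d=0$ of the projective level curve $\bar F_c$ has non-zero differential at every point of $\bar F_c$. This holds in $\C^2$ because $c$ is a regular value, and on $H$ because the equation restricts there to $f_d=0$. Hence
$$X=\{(p,c)\in\C\PP^2\times B : p\in\bar F_c\}\longrightarrow B$$
is a proper submersion. Apply Ehresmann's theorem with $Y=(\bar C\cap H)\times B$. Since $X-Y$ is the graph of $f|_{\V}$, the first claim follows.

The smooth plane curve $\bar F_b$ is connected of genus $(d-1)(d-2)/2$, and $F$ is obtained from it by removing $d$ points. So $\pi_1(F)$ is free of rank $(d-1)(d-2)+(d-1)=(d-1)^2$.
\end{proof}

\subsection{The kernel of the linking number homomorphism}

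\begin{prop}[cf.\ \cite{No}, \cite{K}, \cite{DN}]\label{ker}
The image $M$ of $\pi_1(F)$ in $G$ is $\ker\psi$.
\end{prop}

\begin{proof}
By Proposition \ref{fib}, the sequence $\pi_1(F)\to\pi_1(\V)\to\pi_1(B)\to1$ is exact. The map $\pi_1(\V)\to G$ is onto, since $\U-\V$ has real codimension two. Therefore $M$ is normal in $G$, and we obtain an epimorphism
$$q:\pi_1(B)\to G/M,\qquad q(f_*\gamma)=\gamma M\quad\text{for }\gamma\in\pi_1(\V).$$
The group $\pi_1(B)$ is generated by loops $\alpha_\sigma$, one around each $\sigma\in\Sigma$.

Let $\sigma\neq0$. The polynomial $f-\sigma$ is square-free, because $f_d$ is. So $f^{-1}(\sigma)$ contains a regular point of $f$. Through this point there is a small disk in $\U$ which $f$ maps homeomorphically onto a disk about $\sigma$. Its boundary, joined to the base point by a path in $\V$, is trivial in $G$ and is sent by $f_*$ to a conjugate of $\alpha_\sigma$. Hence $q(\alpha_\sigma)=1$.

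It follows that $G/M$ is cyclic, generated by $q(\alpha_0)$. Since $f$ is constant on $F$, we have $M\subset\ker\psi$. Thus $\psi$ induces an epimorphism from the cyclic group $G/M$ onto $\Z$, and such a map is injective.
\end{proof}

\section{Upper bounds on the higher-order degrees}

In Theorem \ref{main} we combine the results above to obtain the bound of Leidy and Maxim. In Theorem \ref{general} we remove the assumption at infinity.

\begin{thm}\label{main}
If $C$ is in general position at infinity, then for all $n\geq0$,
\begin{equation}\label{bound}
\delta_n(C)\leq (d-1)^2\leq \sum_{k=1}^l\bigl(\mu(C,c_k)+2n_k\bigr)+2g+d-l.
\end{equation}
\end{thm}

We record a consequence first.

\begin{cor}[\cite{LM}, Cor.~4.2]
For such a curve, $\mathcal{A}_n^{\Z}(C)$ is a torsion $\Z\Gamma_n$-module.
\end{cor}

Indeed, a non-torsion element would generate a copy of $\Z\Gamma_n$. By flatness, $H_1(\U;R_n)$ would then contain $R_n$, which has infinite dimension over $\K_n$.

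\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{fib} and \ref{ker}, the group $\ker\psi$ is generated by $(d-1)^2$ elements. Lemma \ref{gen} gives the first inequality.

For the second, recall that a reduced projective plane curve of degree $d$ has Euler characteristic $3d-d^2$ plus the sum of its Milnor numbers (\cite{Di}, (5.4.4)). The curve $\bar C$ is smooth along $H$, and it is obtained from its normalization by identifying $n_k$ points over each $c_k$. Computing $\chi(\bar C)$ in these two ways gives
$$3d-d^2+\sum_{k=1}^l\mu(C,c_k)=2s-2g-\sum_{k=1}^l(n_k-1).$$
Rearranging, we find
\begin{equation}\label{identity}
\sum_{k=1}^l\bigl(\mu(C,c_k)+2n_k\bigr)+2g+d-l=(d-1)^2+\sum_{k=1}^l n_k+(2s-1).
\end{equation}
Since $s\geq1$, the theorem follows.
\end{proof}

\begin{remark}
For a reducible curve one might instead define $g$ by requiring the normalization to have Euler characteristic $2-2g$. Then (\ref{identity}) holds with $s$ replaced by $1$, so the theorem is true under either convention.
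\end{remark}

\begin{remark}
Let $\bar\delta_n^k$ be Harvey's degree of the link of $c_k$. This link is fibered, so $\bar\delta_n^k$ equals $\mu(C,c_k)-1$ or $\mu(C,c_k)$ (\cite{H}, Prop.~8.4). Hence (\ref{bound}) also gives the other local estimate of \cite{LM}, Thm.~4.5:
$$\delta_n(C)\leq\sum_{k=1}^l(\bar\delta_n^k+2n_k)+2g+d.$$
\end{remark}

The rest of this section is not needed for Theorem \ref{main}. We now allow any square-free $f$, and quote two classical facts. First, $f$ is a locally trivial fibration over the complement of a finite set $\Sigma\subset\C$ (\cite{V}, Cor.~5.1). We enlarge $\Sigma$ to contain $0$ and the critical values, and call the fiber $F$ of this fibration the generic fiber. Second, if $f-c$ is reducible for infinitely many $c$, then $f=P\circ h$ for polynomials $h\in\C[x,y]$ and $P\in\C[u]$ with $\deg P\geq2$ (the Bertini--Krull theorem, \cite{S}, \S3.3).

\begin{thm}\label{general}
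Suppose that the generic fiber $F$ of $f$ is connected, as is the case whenever $C$ is connected. Then $\delta_n(C)\leq\beta_1(F)\leq(d-1)^2$ for all $n\geq 0$. If moreover $C$ is reducible, then $\delta_n(C)\leq\beta_1(F)-1\leq d(d-2)$.
\end{thm}

\begin{proof}
If $F$ is disconnected, then $f=P\circ h$ as above. The roots $a_i$ of $P$ are simple because $f$ is square-free, so there are at least two of them. Then $C$ is the disjoint union of the curves $\{h=a_i\}$, and is disconnected.

Now let $F$ be connected. In the proof of Proposition \ref{ker}, only the verification that $q(\alpha_\sigma)=1$ for $\sigma\neq0$ has to be changed, and we follow \cite{DN}, \S2. Factor $f-\sigma=\prod_i h_i^{m_i}$ into powers of distinct irreducible polynomials. A small disk transverse to $\{h_i=0\}$ at a general point shows that $q(\alpha_\sigma)^{m_i}=1$. The $m_i$ have no common divisor $m>1$, since otherwise $f=\sigma+h^m$ for some $h$, and $F$ would be disconnected. So $q(\alpha_\sigma)=1$, and $\pi_1(F)$ again maps onto $\ker\psi$.

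Finally, $F$ is a smooth irreducible affine curve of degree $d$. It has genus at most $(d-1)(d-2)/2$, and between $1$ and $d$ punctures. Thus $\pi_1(F)$ is free of rank $\beta_1(F)\leq(d-1)^2$, and Lemma \ref{gen} applies.
\end{proof}

\section{Examples}

We test the estimates on curves whose higher-order degrees are known.

\begin{example}[Concurrent lines]
Let $C$ consist of $d\geq2$ lines through the origin. Then $\Sigma=\{0\}$, so the infinite cyclic cover of $\U$ is homotopy equivalent to $F$, hence to a wedge of $(d-1)^2$ circles. The count in Lemma \ref{gen} is therefore exact, and $\delta_n(C)=d(d-2)$ for all $n$ (cf.\ \cite{EM}).
\end{example}

\begin{example}[The cusp]
For $f=x^3-y^2$, the generic fiber is a once-punctured torus, so $\beta_1(F)=2$. Here $\delta_0(C)=2$ and $\delta_n(C)=1$ for $n>0$ (\cite{LM}, \S3). Both estimates of Lemma \ref{gen} are attained.
\end{example}

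\begin{example}[Parallel lines]
For $f=x(x-1)$ the generic fiber is disconnected, and $\delta_n(C)=\infty$ for all $n$ \cite{EM}. So the hypothesis of Theorem \ref{general} cannot be dropped.
\end{example}

\section{Concluding Remarks}

By (\ref{identity}), the terms $\sum_k\mu(C,c_k)$ and $2g$ in the bound of Leidy and Maxim compensate for each other. Up to the excess $\sum_k n_k+2s-1$, that bound is the first Betti number of a smooth level curve.

Propositions \ref{fib} and \ref{ker} do not involve the rational derived series. They bound in the same way any invariant that is at most the number of generators of $\ker\psi$, such as the first $L^2$-Betti numbers of the infinite cyclic cover studied in \cite{FLM}.

\end{document}
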